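# Accuracy of localised ensemble Kalman filters, uniformly in time and system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic ensemble Kalman filter with domain localisation for a spatially extended linear Gaussian system. The system may be unstable, strongly coupled and sparsely observed: apart from locality, we assume only detectability and stabilisability. If local analyses of radius $L$ are blended smoothly, then $N$ members reproduce the Kalman filter at each site up to an error of order $\sqrt{L^\nu/N}+e^{-cL}$, where $\nu$ is the dimension of physical space. Neither this bound nor the required ensemble size depends on time or on the number of sites, and no inflation is used. The proof treats the filter as a process with random switching and shows that it contracts on average along space-time paths.

## 1. Introduction

The ensemble Kalman filter [12] is a standard tool in weather and ocean forecasting, where about a hundred simulated states track millions of variables. It works at this scale thanks to *localisation*: each variable is corrected using nearby observations only [14, 17]. Without localisation, the corrections span fewer dimensions than there are members, while the number of unstable directions grows with the domain. Practice suggests that, with localisation, one ensemble size suffices for all times and for domains of any size.

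Existing theory covers parts of this picture. For the unlocalised filter, convergence over a fixed horizon is proved in [15]. Time-uniform bounds are obtained in [9] for scalar signals, and in [10] for the sample covariance when the ensemble size exceeds the dimension. The paper [16] treats a modified filter whose ensemble size exceeds an effective dimension. In an extended system, that dimension is typically proportional to the volume.

The closest work on localisation is Tong's [21]. It bounds the error of a local filter in terms of its own ensemble covariance. The ensemble size must exceed the logarithm of the dimension, and the forecast covariance must keep a stable localised structure, which is verified for weak interactions and sparse local observations. Complete and accurate observations are treated in [11], and single updates in [1]. The recent preprint [4] gives time-uniform bounds with localisation for a deterministic square-root filter. For local particle filters, Rebeschini and van Handel [18] obtained bounds uniform in time and volume under a strong mixing condition.

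To our knowledge, it has remained open whether a localised ensemble filter approximates the optimal filter uniformly in time and volume under the classical conditions of Kalman filtering. We prove that it does.

Let $\Lambda$ be a finite set of sites with a pseudometric $d$, so that several variables may share a location. Write $\mathsf B(x,\ell)$ for its closed balls, and let $\Lambda_o\subset\Lambda$ index the observations. The model is
$$X_{n+1}=A_nX_n+W_n\in\mathbb R^\Lambda,\qquad Y_n=H_nX_n+V_n\in\mathbb R^{\Lambda_o},$$
where $X_0\sim\mathcal N(\mu_0,P_0)$, $W_n\sim\mathcal N(0,Q_n)$ and $V_n\sim\mathcal N(0,I)$ are independent. The law of $X_n$ given $Y_0,\dots,Y_{n-1}$ is denoted by $\mathcal N(\mu_n,P_n)$.

For a matrix $B$, we write $\|B\|$ for its Euclidean operator norm, $B(x)$ for its row $x$, and $B[O]$ for its rows in $O$. For a sequence of matrices, $B_{m,n}=B_{n-1}\cdots B_m$. The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$. Fix $M,\nu\ge1$ and $\gamma\in(0,1)$.

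**Assumption 1.1 (Locality).** For all $x$ and $\ell$, one has $|\mathsf B(x,\ell)|\le M(1+\ell)^\nu$. The matrices $A_n,H_n,Q_n,P_0$ have norm at most $M$, and their $(x,y)$ entries vanish when $d(x,y)>1$.

**Assumption 1.2 (Detectability and stabilisability).** There are matrices $U_n,U'_n$ of norm at most $M$ such that both $B_n=A_n-U_nH_n$ and $B_n=A_n-Q_n^{1/2}U'_n$ satisfy $\|B_{m,n}\|\le M\gamma^{n-m}$ for all $m\le n$.

The filter uses independent copies $X_0^i,V_n^i,W_n^i$ of $X_0,V_n,W_n$, for $1\le i\le N$. One step goes as follows.

- Let $m_n,p_n$ be the sample mean and covariance of $(X_n^i)_i$, with normalisation $1/(N-1)$. Simulate the observations $Y_n^i=H_nX_n^i+V_n^i$.
- For $O\subset\Lambda_o$, form a local gain $K_n^O$ whose columns outside $O$ vanish. We consider the *regression gain* (see for instance [20]) and the *classical gain* [14], given respectively by
$$\widehat{\mathrm{Cov}}(X_n^\cdot,Y_n^\cdot[O])\,\widehat{\mathrm{Cov}}(Y_n^\cdot[O])^{-1}\qquad\text{and}\qquad p_nH_n[O]^T\big(H_n[O]p_nH_n[O]^T+I\big)^{-1}.$$
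- Given for each site $x$ a probability $\chi_x$ on subsets of $\Lambda_o$, set $K_n(x)=\sum_O\chi_x(O)K_n^O(x)$ and
$$X_{n+1}^i=A_n\big(X_n^i+K_n(Y_n-Y_n^i)\big)+W_n^i.$$

**Assumption 1.3 (Smooth localisation at radius $L$).** If $\chi_x(O)>0$, then $\mathsf B(x,L)\cap\Lambda_o\subset O\subset\mathsf B(x,ML)$. Moreover, for every increasing set function $\varphi$ with values in $[0,1]$,
$$|\chi_x(\varphi)-\chi_y(\varphi)|\le M\,d(x,y)/L.\tag{1.1}$$

On $\mathbb Z^\nu$ with the supremum distance, one may average the analyses over the cubes of radius $2L$ centred within distance $L$ of $x$. Such averaging of overlapping patches goes back to [17]. On any $\Lambda$, one may instead average over the balls $\mathsf B(x,\ell)$ with $\ell$ uniform in $[L,2L]$. Then (1.1) follows from $\mathsf B(x,\ell)\subset\mathsf B(y,\ell+d(x,y))$.

### 1.1. Two uniform bounds

**Theorem 1.4 (Regression gain).** For every $r\ge2$ there are $L_0,C,c>0$, depending only on $M,\nu,\gamma,r$, with the following property. Under Assumptions 1.1–1.3, if $L\ge L_0$ and $N\ge L^{2\nu+1}$, then for all $n,x,y$,
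$$\|m_n(x)-\mu_n(x)\|_r+\|p_n(x,y)-P_n(x,y)\|_r\le C\Big(\sqrt{L^\nu/N}+e^{-cL}\Big).\tag{1.2}$$
Furthermore, translating all initial members by $v\in\mathbb R^\Lambda$ changes $m_n(x)$ by at most $Ce^{-cn}\max_y|v(y)|$ in $L^r$.

**Theorem 1.5 (Classical gain).** For the classical gain, (1.2) holds when $L\ge L_0$ and $N\ge L^{6\nu}$, with $m_n(x)-\mu_n(x)$ replaced by $1\wedge|m_n(x)-\mu_n(x)|$.

Taking $L$ to be a large multiple of $\log N$ gives the error
$$C(\log N)^{\nu/2}N^{-1/2}$$
at every site and time, however large $\Lambda$ is. The term $\sqrt{L^\nu/N}$ in Theorem 1.4 is sharp (Section 6.2).

The same bounds hold just after $Y_n$ is assimilated. To see this, apply the theorems at time $n+1$ to the model with $A_n=I$, $Q_n=0$ and $A_j=0$ for $j>n$. That model satisfies the assumptions with $M/\gamma$ in place of $M$.

We do not treat nonlinear models, square-root filters or Schur-product tapering. We also do not know whether the truncation in Theorem 1.5 can be removed.

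### 1.2. The filter as a process with switching

Our method comes from Cloez and Hairer [5]. They consider a process whose first component follows dynamics selected by a second component. Some of these dynamics may expand. It suffices to measure all rates in one metric and to control a moment of the product of the Lipschitz factors, if necessary by dominating the switching with an auxiliary process.

Here the first component is the ensemble mean. The second is the centred ensemble, which is autonomous and selects the gain. A global form of their criterion is useless, since on a large domain the gain is poor somewhere at almost every step. Section 2 therefore develops a version along space-time paths.

Two further observations make it applicable. Smooth blending gives a contraction valid for *every* ensemble (Lemma 4.1). Also, the regressors lie in a low-dimensional space that is nearly independent of the optimal residual (Lemma 4.2).

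Section 3 collects estimates on the Kalman filter. Sections 4 and 5 prove the two theorems, and Section 6 contains examples. Constants $C,c$ depend only on $M,\nu,\gamma$ and the moment orders in use. We take $L$ larger than a constant of the same kind.

## 2. Contraction on average along paths

A *field* is a family $\phi=(\phi_n(x))_{n\ge0,x\in\Lambda}$ of random vectors. A *path* is a finite sequence $(n_i,x_i)_{1\le i\le m}$ with distinct times and arbitrary sites. Set $\|\phi\|_{q,\infty}=\sup_{n,x}\|\phi_n(x)\|_q$ and
$$\langle\phi\rangle_q=\sup_{\text{paths}}\Big\|\prod_{i=1}^m|\phi_{n_i}(x_i)|\Big\|_q^{1/m},$$
$$\|\phi\|_{\exp}=\inf\Big\{\delta>0:\ \mathbb E\exp\Big(\delta^{-2}\sum_{i=1}^m|\phi_{n_i}(x_i)|^2\Big)\le e^m\text{ for all paths}\Big\}.$$

**Lemma 2.1 (Contraction on average).** Let $\phi,\lambda,f$ be nonnegative fields such that
$$\phi_n(x)\le f_n(x)+\sum_{j<n}\sum_{y,z}G_{j,n}(x;y,z)\lambda_j(y)\phi_j(z),\tag{2.1}$$
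where $G\ge0$ is deterministic and $\sum_{y,z}G_{j,n}(x;y,z)\le g\rho^{2(n-j)}$ with $\rho<1$. If $g\langle\lambda\rangle_2\le(1-\rho)/2$, then for every $\varrho\in[\rho,1]$,
$$\sup_{n,x}\varrho^{-n}\mathbb E\phi_n(x)\le2\sup_{n,x}\varrho^{-n}\|f_n(x)\|_2.$$

*Proof.* With $(n_0,z_0)=(n,x)$, iteration gives
$$\phi_n(x)\le\sum_{m\ge0}\ \sum_{n>n_1>\dots>n_m}\ \sum_{(y_i,z_i)}\Big(\prod_{i=1}^mG_{n_i,n_{i-1}}(z_{i-1};y_i,z_i)\lambda_{n_i}(y_i)\Big)f_{n_m}(z_m).\tag{2.2}$$
Let $\bar f=\sup\varrho^{-n}\|f_n(x)\|_2$. By Cauchy–Schwarz, the $m$th term has expectation at most
$$\varrho^n\bar f\Big(g\langle\lambda\rangle_2\sum_{s\ge1}\rho^{2s}\varrho^{-s}\Big)^m\le2^{-m}\varrho^n\bar f.\qquad\square$$

For a constant $a>0$ to be fixed later, define
$$\phi_n^*(x)=\sum_{0\le j<n}\sum_ye^{-a(n-j)-ad(x,y)}|\phi_j(y)|.$$

**Lemma 2.2 (Rules of calculation).**

1. One has $\langle\phi\phi'\rangle_q\le\langle\phi\rangle_{2q}\langle\phi'\rangle_{2q}$, $\ \langle\phi+\phi'\rangle_q\le\langle\phi\rangle_{2q}+\langle\phi'\rangle_{2q}$, and $\langle\phi\rangle_q\le C\|\phi\|_{\exp}$.
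2. If, for some filtration, $\phi_n$ is $\mathcal F_{n+1}$-measurable and $\mathbb E[|\phi_n(x)|^q\mid\mathcal F_n]\le\theta^q$, then $\langle\phi\rangle_q\le\theta$.
3. The quantity $\|\cdot\|_{\exp}$ is subadditive. Moreover, $\|\phi^*\|_{\exp}\le C\|\phi\|_{\exp}$ and $\|\phi^*\|_{q,\infty}\le C\|\phi\|_{q,\infty}$.
4. If the $k$ coordinates of $\phi$ are i.i.d. centred Gaussian fields and $|\mathbb E\,\phi_m(x)\cdot\phi_n(y)|\le b_{|n-m|}$, then $\|\phi\|_{\exp}^2\le8\sum_{j\ge0}b_j$.

*Proof.* Part 1 follows from Hölder's inequality, expansion of the product, and $u^q\le Ce^{u^2}$. Part 2 follows by successive conditioning.

For part 3, the function $v\mapsto e^{|v|^2}$ is convex, which gives subadditivity. The vector $(\phi^*_{n_i}(x_i))_i$ is bounded by $C$ times a convex combination of vectors $(|\phi_{n_i-s}(y_i)|)_i$, where the lag $s$ is common to all $i$ and entries with negative time are zero. A common lag keeps the times distinct, so Jensen's inequality applies. The last bound is Minkowski's inequality.

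For part 4, the matrix $\Gamma=(\mathbb E\,\phi_{n_i}(x_i)\cdot\phi_{n_j}(x_j))_{ij}$ has norm at most $2\sum b_j$. With $\delta^2=8\sum b_j$, the expectation to be bounded equals
$$\det\big(I-2\Gamma/(k\delta^2)\big)^{-k/2}\le\big(1-1/(2k)\big)^{-km/2}\le e^m.\qquad\square$$

## 3. Decay estimates for the Kalman filter

Put $S_n=H_n^TH_n$ and $\psi_n(P)=P(I+S_nP)^{-1}$. The Kalman recursions are
$$P_{n+1}=A_n\psi_n(P_n)A_n^T+Q_n,\qquad\mu_{n+1}=A_n(\mu_n+\bar K_n\iota_n),$$
where $\bar K_n=\psi_n(P_n)H_n^T$ and $\iota_n=Y_n-H_n\mu_n$. Set
$$\bar F_n=A_n(I-\bar K_nH_n)=A_n(I+P_nS_n)^{-1}.$$
Whenever the inverses exist, and without any symmetry assumption,
$$\psi_n(P)-\psi_n(P')=(I+PS_n)^{-1}(P-P')(I+S_nP')^{-1}.\tag{3.1}$$
Let $(P_n^m)_{n\ge m}$ solve the covariance recursion with $P^m_m=0$.

The next lemma is classical [2]. We prove it to show that its constants do not depend on $|\Lambda|$.

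**Lemma 3.1 (Decay in time).** One has $\|P_n\|+\|\bar K_n\|\le C$ and
$$\|\bar F_{m,n}\|+\|\psi_n(P_n)-\psi_n(P_n^m)\|\le Ce^{-c(n-m)}.$$

*Proof.* Completing the square shows that, for every $U$,
$$P_{n+1}\le(A_n-UH_n)P_n(A_n-UH_n)^T+UU^T+Q_n,$$
with equality for $U=A_n\bar K_n$. The choice $U=U_n$ bounds $P_n$, and hence $\bar K_n$.

Fix a vector $v$ and put $v_j=\bar F_{j,n}^Tv$. For $m\le l\le n$, iterating the equality gives
$$\sum_{j=m}^{l-1}\big(|(A_j\bar K_j)^Tv_{j+1}|^2+|Q_j^{1/2}v_{j+1}|^2\big)\le v_l^TP_lv_l\le C|v_l|^2.$$
On the other hand,
$$v_j=(A_j-Q_j^{1/2}U_j')^Tv_{j+1}+U_j'^TQ_j^{1/2}v_{j+1}-H_j^T(A_j\bar K_j)^Tv_{j+1}.$$
Assumption 1.2 and Young's convolution inequality yield $e_l:=\sum_{j=m}^l|v_j|^2\le C_0|v_l|^2$. Thus $e_{l-1}\le(1-1/C_0)e_l$, and so $|v_m|^2\le C_0(1-1/C_0)^{n-m}|v|^2$.

The same argument applies to the matrices $F^m_j$ associated with $P^m_j$. By (3.1), $P_n-P_n^m=\bar F_{m,n}P_m(F^m_{m,n})^T$. One more use of (3.1) finishes the proof. $\square$

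Spatial decay of optimal gains is known in distributed control [3, 19]. The form we need follows from a conjugation in the manner of Combes and Thomas [6].

**Lemma 3.2 (Decay in space).** There is $a>0$ such that
$$|\bar K_n(x,y)|\le Ce^{-4ad(x,y)},\qquad|\bar F_{m,n}(x,y)|\le Ce^{-4a(n-m)-4ad(x,y)}.$$

*Proof.* Fix $z\in\Lambda$ and a small $\theta>0$. Set $B^\theta(x,y)=e^{\theta(d(x,z)-d(y,z))}B(x,y)$. This operation respects sums, products and inverses. If $B$ has bounded norm and range at most $2$, then $\|B^\theta-B\|\le C\theta$ by the Schur test.

Let $E_n=P_n^\theta-P_n$. Conjugate the covariance recursion and use (3.1). As long as $\theta+\|E_n\|$ is small, we get
$$\|E_{n+1}-\bar F_nE_n\bar F_n^T\|\le C(\theta+\|E_n\|^2).$$
By Lemma 3.1, $\|E_n\|\le C_1(\theta+\max_{j<n}\|E_j\|^2)$. For small $\theta$, induction gives $\|E_n\|\le2C_1\theta$ for all $n$.

It follows that $\|\bar K_n^\theta\|\le C$ and $\|\bar F_n^\theta-\bar F_n\|\le C\theta$. Variation of constants then gives $\|\bar F^\theta_{m,n}\|\le C(e^{-c}+C\theta)^{n-m}$. Fix $\theta$ small and read off the entries in column $z$. $\square$

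Define the truncated gain $J_n(x,y)=\bar K_n(x,y)\mathbf 1_{d(x,y)\le L}$, and set $D_n=I-J_nH_n$. Then
$$|(\bar K_n-J_n)(x,y)|\le Ce^{-aL}e^{-3ad(x,y)},\qquad|D_n(x,y)|\le Ce^{-4ad(x,y)}.\tag{3.2}$$

## 4. The regression gain

### 4.1. The switching component

Let $k=N-1$, and fix an $N\times k$ matrix whose columns form an orthonormal basis of $(1,\dots,1)^\perp$. Multiply the matrices with columns $X_n^i,Y_n^i,V_n^i,W_n^i$ on the right by it, and divide by $\sqrt k$. Call the results $Z_n,R_n,\mathsf V_n,\mathsf W_n$. Then
$$p_n=Z_nZ_n^T,\qquad R_n=H_nZ_n+\mathsf V_n,\qquad Z_{n+1}=A_n(Z_n-K_nR_n)+\mathsf W_n.$$
Both gains are functions of $(Z_n,R_n)$, so this recursion is autonomous. Put $\mathcal F_n=\sigma(Z_0,\mathsf V_j,\mathsf W_j:j<n)$. By Gaussian orthogonality, $\mathcal F_\infty$ is independent of the family formed by $X$, $Y$, $m_0$ and the sample means $v_n,w_n$ of $(V_n^i)_i,(W_n^i)_i$.

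As in [15], we compare with an ideal ensemble driven by the same noise:
$$\bar Z_0=Z_0,\quad\bar R_n=H_n\bar Z_n+\mathsf V_n,\quad\Xi_n=\bar Z_n-\bar K_n\bar R_n,\quad\bar Z_{n+1}=A_n\Xi_n+\mathsf W_n.$$
The columns of $\sqrt k(\bar Z,\bar R,\Xi)$ are independent copies of the forecast errors, innovations and filtering errors of the Kalman filter. In particular, $\Xi_n$ is independent of $\bar R_0,\dots,\bar R_n$.

Set $\Delta_n=Z_n-\bar Z_n$ and $\Theta_n=(\bar K_n-J_n)\bar R_n$, so that
$$Z_n-J_nR_n=\Xi_n+\Theta_n+D_n\Delta_n.\tag{4.1}$$
Innovations at different times are independent. Hence (3.2) and Lemma 2.2(4) give $\|\Theta\|_{\exp}\le Ce^{-aL}$.

We will use the three small quantities
$$\varepsilon=\sqrt{L^\nu(\log N)^{\nu+1}/N},\qquad\delta=\varepsilon+e^{-aL},\qquad\delta_*=\sqrt{L^\nu/N}+e^{-aL}.$$
Uniformly over $N\ge L^{2\nu+1}$,
$$\sqrt N\varepsilon^2\to0\quad\text{and}\quad L^{\nu/2}\delta\to0\qquad\text{as }L\to\infty.\tag{4.2}$$

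### 4.2. A contraction valid for every ensemble

Let $\Pi_n^O$ be the orthogonal projection of $\mathbb R^k$ onto the span of the rows of $R_n[O]$. Set
$$T_n(x)=\sum_O\chi_x(O)(I-\Pi_n^O).$$
For $\phi:\Lambda\to\mathbb R^k$, put $(\mathcal T_n\phi)(x)=\phi(x)T_n(x)$.

The matrices $T_n(x)$ are symmetric, and $O\mapsto|v\Pi_n^O|^2$ is increasing for every $v$. Hence (1.1) gives
$$\|T_n(x)\|\le1,\qquad\|T_n(x)-T_n(y)\|\le Md(x,y)/L.\tag{4.3}$$
Also $\mathcal T_nJ_nR_n=0$, because $J_n(x)$ is supported in every $O$ charged by $\chi_x$.

**Lemma 4.1.** After decreasing $a$, the following holds for large $L$. If $\phi_{n+1}=A_n\mathcal T_nD_n\phi_n+\sigma_n$, then
$$|\phi_n(x)|+|(D_n\phi_n)(x)|\le C\sigma_n^*(x)+C\sum_ye^{-an-ad(x,y)}|\phi_0(y)|.$$

*Proof.* Use the submultiplicative norm $\|B\|_{(a)}=\sup_x\sum_y|B(x,y)|e^{ad(x,y)}$. Apply $s$ homogeneous steps to $\phi$, starting at time $j$. The result at $x$ is a sum over chains $x=x_s,z_{s-1},x_{s-1},\dots,z_0,x_0=y$ of the terms
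$$w\,\phi(y)T_j(z_0)\cdots T_{j+s-1}(z_{s-1}),\qquad w=\prod_{i=0}^{s-1}A_{j+i}(x_{i+1},z_i)D_{j+i}(z_i,x_i).$$
Replace every $z_i$ by $x$ in the factors $T$. By (4.3), their product changes by at most $sM\ell/L$, where $\ell$ is the total length of the chain. After this replacement the weights can be summed with their signs. The result at $x$ therefore has norm at most $\sum_y\Gamma(x,y)|\phi(y)|$, where
$$\Gamma(x,y)=|(AD)_{j,j+s}(x,y)|+\frac{sM}L\sum_{\text{chains from }x\text{ to }y}|w|\,\ell.$$
Lemma 3.2 and (3.2) give $\|\Gamma\|_{(a)}\le Ce^{-4as}+C_s/L$. Choose first $s$ and then $L$ so that this is at most $1/2$.

Iterating over blocks of length $s$ and summing the contributions of the $\sigma_j$ bounds $\phi_n$, once $a\le(\log2)/s$. The bound on $D_n\phi_n$ follows from
$$\sum_ze^{-2ad(x,z)}e^{-ad(z,y)}\le Ce^{-ad(x,y)}.\qquad\square\tag{4.4}$$

### 4.3. Control of spurious correlations

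The results of this subsection hold for both gains. Let $t=\lceil C_1\log N\rceil$ with $C_1$ large, and put $n'=\max(n-t,0)$. Let $\mathcal S_n(x)\subset\mathbb R^k$ be spanned by those rows of
$$\Delta_{n'},\qquad\bar R_j,\qquad\bar K_j\bar R_j\qquad(n'\le j\le n)$$
whose index is within distance $(t+1)(ML+2)$ of $x$. Let $\zeta_n(x)$ be the length of the projection of $\Xi_n(x)$ onto $\mathcal S_n(x)$.

**Lemma 4.2.** The space $\mathcal S_n(x)$ contains $R_n(y)$ and $(H_n\Delta_n)(y)$ whenever $d(x,y)\le ML$. Moreover, $\|\zeta\|_{\exp}\le C\varepsilon$.

*Proof.* We have $R_j=\bar R_j+H_j\Delta_j$ and
$$\Delta_{j+1}=A_j\big(\Delta_j-K_jH_j\Delta_j-K_j\bar R_j+\bar K_j\bar R_j\big).$$
So each row of $\Delta_{j+1}$ is a linear combination of rows of $\Delta_j$, $\bar R_j$ and $\bar K_j\bar R_j$ within distance $ML+2$. This proves the first claim. Although the coefficients are correlated with $\Xi_n$, they do not enter the definition of $\mathcal S_n(x)$.

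Let $\mathcal G_n$ be generated by $\bar R_0,\dots,\bar R_n$ and, when $n>t$, by $\mathcal F_{n-t}$. These $\sigma$-fields increase, and $\mathcal G_n\subset\mathcal F_{n+1}$. Since $\Delta_0=0$, the space $\mathcal S_n(x)$ is $\mathcal G_n$-measurable. Write $\Xi_n=\Xi_n'+\Xi_n''$ with $\Xi'_n=\mathbb E[\Xi_n\mid\mathcal G_n]$.

We first bound $\Xi'$, which vanishes for $n\le t$. For $n>t$, conditioning on $\mathcal G_n$ amounts, in each column, to revealing the state at time $n-t$ to the Kalman filter. The columns of $\Xi_n''$ thus have covariance $\psi_n(P_n^{n-t})/k$. Lemma 3.1 gives $\mathbb E|\Xi_n'(x)|^2\le Ce^{-ct}$.

For $m<n$, we have $\mathbb E\,\Xi'_m(x)\cdot\Xi'_n(y)=\mathbb E\,\Xi'_m(x)\cdot\Xi_n(y)$, while
$$\mathbb E[\Xi_n\mid\mathcal F_{m+1}]=(I-\bar K_nH_n)\bar F_{m+1,n}\bar Z_{m+1}.$$
This covariance is therefore at most $Ce^{-ct-c(n-m)}$ in absolute value. By Lemma 2.2(4) and the choice of $C_1$, we obtain $\|\Xi'\|_{\exp}\le CN^{-1/2}$.

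Now let $\zeta''_n(x)$ be the length of the projection of $\Xi_n''(x)$ onto $\mathcal S_n(x)$. Given $\mathcal G_n$, the vector $\Xi''_n(x)$ is a centred isotropic Gaussian whose coordinates have variance at most $C_2/k$. The dimension of $\mathcal S_n(x)$ is at most $\mathsf d=Ct^{\nu+1}L^\nu$, and we may assume $\mathsf d\ge t+1$. With $\delta_1^2=4C_2\mathsf d/k$,
$$\mathbb E\big[e^{(t+1)\zeta_n''(x)^2/\delta_1^2}\mid\mathcal G_n\big]\le\Big(1-\frac{t+1}{2\mathsf d}\Big)^{-\mathsf d/2}\le e^{t+1}.$$
Moreover, $\zeta''_j$ is $\mathcal G_n$-measurable for $j\le n-t-1$. Split a path into residue classes of time modulo $t+1$. Hölder's inequality across classes and successive conditioning within each class give $\|\zeta''\|_{\exp}\le\delta_1\le C\varepsilon$. Finally, $\zeta\le|\Xi'|+\zeta''$. $\square$

We also need the local regressions to be well conditioned. Let $\varsigma_n^O$ be the reciprocal of the least singular value of $R_n[O]$, with $\varsigma_n^\emptyset=0$. By [13, Proposition A.3], a standard Gaussian $l\times l'$ matrix $\mathsf G$ with $l'\ge l\ge2$ satisfies
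$$\mathbb P\big(\sigma_{\min}(\mathsf G)^{-1}>u\big)\le\Big(\frac{e\sqrt{l'}}{(l'-l+1)u}\Big)^{l'-l+1}.$$

For large $L$, every patch satisfies $|O|\vee2\le k/4$. Given $\mathcal F_n$, restrict $R_n[O]$ to a subspace of dimension $k-|O|$ in the kernel of $(H_nZ_n)[O]$. This can only decrease the least singular value, and it leaves $k^{-1/2}$ times a standard Gaussian matrix. Adding a row if $|O|=1$, we get
$$\mathbb P(\varsigma_n^O>u\mid\mathcal F_n)\le(2e/u)^{k/2}\qquad(u\ge2e).$$
Thus, for $q\le k/4$, the field $\varsigma_n(x)=\sum_O\chi_x(O)\varsigma_n^O$ satisfies
$$\mathbb E[(\varsigma_n^O)^q\mid\mathcal F_n]\le C,\qquad\langle\varsigma\rangle_q\le C.\tag{4.5}$$

### 4.4. The error in the gain

Let $\kappa_n(x)=|(K_n-J_n)(x)|$.

**Lemma 4.3.** For the regression gain,
$$\|\Delta\|_{\exp}+\langle\kappa\rangle_q\le C\delta,\qquad\|\Delta\|_{q,\infty}+\|\kappa\|_{q,\infty}\le C\delta_*.$$

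*Proof.* For this gain, $K_n^O(x)R_n=Z_n(x)\Pi_n^O$. Hence $Z_n-K_nR_n=\mathcal T_nZ_n=\mathcal T_n(Z_n-J_nR_n)$, and (4.1) gives
$$\Delta_{n+1}=A_n\mathcal T_nD_n\Delta_n+A_n\sigma_n,\qquad\sigma_n(x)=\Theta_n(x)T_n(x)-\sum_O\chi_x(O)\Xi_n(x)\Pi_n^O.\tag{4.6}$$
Lemma 4.1 and (4.4) yield $|\Delta|+|D\Delta|\le C\sigma^*$. By Lemma 4.2, $|\sigma|\le|\Theta|+\zeta$, so $\|\sigma^*\|_{\exp}\le C\delta$.

If $\chi_x(O)>0$, then $(K_n^O-J_n)(x)R_n=(Z_n-J_nR_n)(x)\Pi_n^O$. Therefore
$$\kappa_n(x)\le\sum_O\chi_x(O)\varsigma_n^O\big(|\Xi_n(x)\Pi_n^O|+|\Theta_n(x)|+|(D_n\Delta_n)(x)|\big).\tag{4.7}$$
In particular $\kappa\le\varsigma\beta$, where $\beta=\zeta+|\Theta|+C\sigma^*$ satisfies $\|\beta\|_{\exp}\le C\delta$. The first claim now follows from (4.5) and Lemma 2.2.

To remove the logarithm, use Lemma 4.2 again. For $y\in O$,
$$|\Xi_n(x)\cdot R_n(y)|\le|\Xi_n(x)\cdot\bar R_n(y)|+\zeta_n(x)|(H_n\Delta_n)(y)|.$$
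Since $\Xi_n$ and $\bar R_n$ are independent, the right side has $L^{2q}$ norm at most $C(N^{-1/2}+\varepsilon\delta)$. Also $|\Xi_n(x)\Pi_n^O|\le\varsigma_n^O|\Xi_n(x)R_n[O]^T|$. Using (4.5) and (4.2), we obtain
$$\|\Xi_n(x)\Pi_n^O\|_q\le CL^{\nu/2}(N^{-1/2}+\varepsilon\delta)\le C\delta_*.\tag{4.8}$$
Thus $\|\sigma\|_{q,\infty}\le C\delta_*$. The second claim follows from $|\Delta|+|D\Delta|\le C\sigma^*$, (4.7) and Hölder's inequality. $\square$

### 4.5. Proof of Theorem 1.4

The quantity $\bar Z_n(x)\cdot\bar Z_n(y)$ is an average of $k$ i.i.d. products of Gaussians. It is therefore within $CN^{-1/2}$ of $P_n(x,y)$ in $L^r$. Since $Z=\bar Z+\Delta$, Lemma 4.3 gives the covariance bound.

For the mean, $u_n=m_n-\mu_n$ satisfies
$$u_{n+1}=A_n(I-K_nH_n)u_n+h_n,\qquad h_n=A_n(K_n-\bar K_n)\iota_n-A_nK_nv_n+w_n.$$
Given $\mathcal F_\infty$, the vectors $\iota_n$, $\sqrt Nv_n$, $\sqrt Nw_n$ and $\sqrt Nu_0$ are centred Gaussians with covariances of bounded norm. So Lemma 4.3 and (3.2) give $\|h\|_{2r,\infty}\le C\delta_*$. By variation of constants,
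$$u_n=b_n-\sum_{j<n}\bar F_{j+1,n}A_j(K_j-\bar K_j)H_ju_j,\qquad b_n=\bar F_{0,n}u_0+\sum_{j<n}\bar F_{j+1,n}h_j.$$
Lemma 3.2 gives $\|b\|_{2r,\infty}\le C\delta_*$.

Define
$$\lambda=L^{\nu/2}\kappa+e^{-aL},\qquad\pi(y,z)=L^{-\nu}\mathbf 1_{d(y,z)\le ML+1}+e^{-ad(y,z)}.$$
The kernel $\pi$ has bounded row sums. Apply Cauchy–Schwarz to $K_j-J_j$, apply (3.2) to $J_j-\bar K_j$, and then use Hölder's inequality. This gives
$$|((K_j-\bar K_j)H_ju_j)(y)|^r\le C\lambda_j(y)^r\sum_z\pi(y,z)|u_j(z)|^r.$$
By Hölder's inequality again, $|u|^r$ satisfies (2.1) with weight $\lambda^r$, source $C|b|^r$ and kernel
$$G_{j,n}(x;y,z)=Ce^{-a(n-j)-ad(x,y)}\pi(y,z).\tag{4.9}$$
Lemma 4.3 gives $\langle\lambda^r\rangle_2\le C(L^{\nu/2}\delta)^r$, which tends to zero by (4.2). Lemma 2.1 with $\rho=e^{-a/2}$ and $\varrho=1$ proves (1.2).

A translation by $v$ leaves all gains unchanged. The resulting change in the mean solves the same equation with $b_n=\bar F_{0,n}v$. Lemma 2.1 with $\varrho=\rho$ gives the last assertion. $\square$

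## 5. The classical gain

We now use the classical gain and assume $N\ge L^{6\nu}$. The update is no longer an exact projection, and the defect acts as a multiplicative noise. Put $\eta=(L^\nu/N)^{1/8}$. Then $\eta^4\le\delta_*$ and $L^\nu\le\eta^{-2}$, and $L^{\nu/2}\eta\to0$ as $L\to\infty$.

### 5.1. Construction of a dominating field

**Lemma 5.1.** There are $\mathcal F_{n+1}$-measurable variables $\omega_n^O(x)$ such that
$$|K_n^O(x)R_n-Z_n(x)\Pi_n^O|\le\omega_n^O(x)|Z_n(x)|,\qquad\mathbb E[\omega_n^O(x)^q\mid\mathcal F_n]\le C\eta^{4q}.$$

*Proof.* Write $z=Z_n(x)$, $B=(H_nZ_n)[O]$ and $V=\mathsf V_n[O]$. Set $E=(BB^T+I)^{-1/2}$ and $\tilde R=E(B+V)$. Then
$$K_n^O(x)R_n=z\tilde R^T\tilde R-zV^TE\tilde R,$$
and
$$\vartheta:=\|\tilde R^T\tilde R-\Pi_n^O\|=\|\tilde R\tilde R^T-I\|\le2\|EBV^T\|+\|VV^T-I\|.$$
We may take $\omega_n^O(x)=\vartheta+(1+\vartheta)|zV^T|/|z|$, with $0/0=0$.

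For $l\le l'$, the singular values of a standard Gaussian $l\times l'$ matrix lie within $\sqrt l+u$ of $\sqrt{l'}$ with probability at least $1-2e^{-u^2/2}$ [8, Theorem II.13]. The matrix $EB$ is an $\mathcal F_n$-measurable contraction of rank at most $|O|$. Hence $\vartheta$ and $|zV^T|/|z|$ have conditional $L^{2q}$ norms at most $C\sqrt{|O|/k}\le C\eta^4$. $\square$

Set $\omega_n(x)=\sum_O\chi_x(O)(1+\varsigma_n^O)\omega_n^O(x)$. By (4.5), it obeys the same conditional moment bound. We have
$$Z_n-K_nR_n=\mathcal T_nZ_n+\Omega_n,\qquad|\Omega|\le\omega|Z|.$$
Consequently, (4.6) holds with $\sigma+\Omega$ in place of $\sigma$, and (4.7) holds with the extra term $\omega_n(x)|Z_n(x)|$. Also,
$$Z_{n+1}=A_n\mathcal T_nD_nZ_n-A_n\mathcal T_nJ_n\mathsf V_n+A_n\Omega_n+\mathsf W_n.$$

Extend $\mathsf V$ by zero outside $\Lambda_o$ and define the dominating field
$$\Upsilon_n(x)=\sum_ye^{-an-ad(x,y)}|Z_0(y)|+\big(|\mathsf V|+|\mathsf W|+\eta^{-2}\omega|Z|\big)^*_n(x).$$
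Lemma 4.1 and (4.4) give $|Z|\le C\Upsilon$ and
$$|\Delta|+|D\Delta|\le C\sigma^*+C\Omega^*\le C\sigma^*+C\eta^2\Upsilon.\tag{5.1}$$
With $\beta$ as in the proof of Lemma 4.3, we still have $\|\beta\|_{\exp}\le C\delta$, and now
$$\kappa\le\varsigma\beta+C(\eta^2\varsigma+\omega)\Upsilon.\tag{5.2}$$

By the conditional Minkowski inequality,
$$\mathbb E[\Upsilon_{n+1}(x)^q\mid\mathcal F_n]^{1/q}\le e^{-a}\Upsilon_n(x)+C\eta^2\sum_ye^{-ad(x,y)}\Upsilon_n(y)+C.$$
For large $L$, the coefficients of $\Upsilon_n$ form a deterministic kernel $\mathsf w$ with row sums at most $e^{-a/2}$. Jensen's inequality and iteration give
$$\mathbb E[\Upsilon_n(x)^q\mid\mathcal F_m]\le C+\sum_y\mathsf w^{n-m}(x,y)\Upsilon_m(y)^q.\tag{5.3}$$
In particular, $\|\Upsilon\|_{q,\infty}\le C$, and so $\|\,\omega|Z|\,\|_{q,\infty}\le C\delta_*$.

The first inequality in (5.1) now gives $\|\Delta\|_{q,\infty}\le C\delta$. This is the only bound on $\Delta$ used in proving (4.8), so (4.8) remains valid. Inserting it into (5.1) and the modified (4.7), we obtain
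$$\|\Delta\|_{q,\infty}+\|\kappa\|_{q,\infty}\le C\delta_*.\tag{5.4}$$

### 5.2. Large values are sparse along every path

Fix $(n_0,x_0)=(n,x)$. For a path with $n>n_1>\dots>n_m$, define its length by
$$\ell=\sum_{i=1}^m\big(n_{i-1}-n_i+d(x_{i-1},x_i)/L\big).$$
Deleting points does not increase the length. The next proof counts level by level, as is done for greedy lattice animals [7].

**Lemma 5.2.** For every $\tau>0$ and all sufficiently large $L$, there is an event $\mathcal B$ with $\mathbb P(\mathcal B)\le C\eta^{4r}$ outside which every such path satisfies
$$\prod_{i=1}^m\max\big(1,\eta\Upsilon_{n_i}(x_i)\big)\le e^{\tau\ell}.$$

*Proof.* Take $q=\nu+3+4r$. For an integer $h\ge h_0=\lfloor\log(1/\eta)\rfloor$, put $s_h=\lceil2qh/a\rceil$.

Consider points $(j_i,y_i)$ with $j_{i+1}\ge j_i+s_h$, and the events $\mathcal A_i=\{\Upsilon_{j_i}(y_i)>e^h\}$. Define
$$\alpha_i=\sup_y\mathbb E\big[\mathbf 1_{\mathcal A_1\cap\dots\cap\mathcal A_{i-1}}\Upsilon_{j_i}(y)^q\big].$$
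Markov's inequality gives $\mathbb P(\mathcal A_1\cap\dots\cap\mathcal A_i)\le e^{-qh}\alpha_i$. Together with (5.3), this yields $\alpha_{i+1}\le Ce^{-qh}\alpha_i$. Hence
$$\mathbb P(\mathcal A_1\cap\dots\cap\mathcal A_m)\le(Ce^{-qh})^m.$$

The number of paths with $m$ points and length at most $me^h$ is bounded by
$$\sum_{\text{paths with }m\text{ points}}e^{m-e^{-h}\ell}\le\big(Ce^h(Le^h)^\nu\big)^m\le(Ce^{(\nu+3)h})^m.$$
Let $\mathcal B$ be the event that, for some $h\ge h_0$ and $m\ge1$, one of these paths has its times $n_1,\dots,n_m$ separated by at least $s_h$ and has $\Upsilon>e^h$ at all its points. Then
$$\mathbb P(\mathcal B)\le\sum_{h\ge h_0}\sum_{m\ge1}(Ce^{-4rh})^m\le C\eta^{4r}.$$

Outside $\mathcal B$, a path of length $\ell$ has at most $s_h\ell e^{-h}$ points where $\Upsilon>e^h$. Otherwise, keeping every $s_h$th such point would produce a forbidden path. Since $\log_+(\eta\Upsilon)\le\sum_{h\ge h_0}\mathbf 1_{\Upsilon>e^h}$, the logarithm of the product is at most $\ell\sum_{h\ge h_0}s_he^{-h}$. This is at most $\tau\ell$ for large $L$. $\square$

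### 5.3. Proof of Theorem 1.5

By (5.4), the covariance bound and the estimate $\|b\|_{2r,\infty}\le C\delta_*$ follow as in Section 4.5. As there, $|u_n(x)|^r$ is bounded by the series (2.2) with kernel (4.9), weight $\lambda^r$ and source $C|b|^r$.

By (5.2), $\lambda\le\tilde\lambda\max(1,\eta\Upsilon)$, where
$$\tilde\lambda=CL^{\nu/2}(\varsigma\beta+\eta\varsigma+\omega/\eta)+e^{-aL}.$$
Lemma 2.2 gives $\langle\tilde\lambda\rangle_{2r}\le CL^{\nu/2}(\delta+\eta)$, which tends to zero.

Apply Lemma 5.2 with $\tau=a/(2r)$ to the paths $(n_i,y_i)$ in (2.2). Outside $\mathcal B$, the triangle inequality bounds that series by the one with weight $\tilde\lambda^r$ and kernel
$$G_{j,n}(x;y,z)\exp\Big(\frac a2\Big(n-j+\frac{d(x,y)+d(y,z)}L\Big)\Big).$$
The sum of this kernel over $y,z$ is at most $Ce^{-a(n-j)/2}$. The proof of Lemma 2.1 therefore bounds the expectation of the new series by $C\delta_*^r$. We conclude that
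$$\mathbb E\big[1\wedge|u_n(x)|^r\big]\le C\delta_*^r+\mathbb P(\mathcal B)\le C\delta_*^r.\qquad\square$$

## 6. Examples

### 6.1. Unstable transport with sparse observations

Let $\Lambda=\mathbb Z/\ell\mathbb Z$ and $(AX)(x)=\alpha X(x-1)$ with $\alpha>1$. Take $Q=P_0=I$, and observe every $j$th site, where $j$ divides $\ell$. All modes are unstable and the coupling is arbitrarily strong. Nevertheless $(A-AH^TH)^j=0$, so Assumption 1.2 holds with $U=AH^T$ and $U'=A$, uniformly in $\ell$. Both theorems apply.

Localisation is indispensable here. An unlocalised ensemble gain has rank at most $k$. With $F_n=A(I-K_nH)$, the matrix $F_{0,n}-A^n$ then has rank at most $nk$. Conditioning on the gains gives
$$\ell^{-1}\mathbb E|m_n-X_n|^2\ge\ell^{-1}\mathbb E\operatorname{tr}(F_{0,n}F_{0,n}^T)\ge\alpha^{2n}(1-nk/\ell).$$
For every fixed $N$, this is unbounded over $n$ and $\ell$.

### 6.2. The sampling error is sharp

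On a $\nu$-dimensional torus of side larger than $2L$, take $A=H=Q=P_0=I$ and use the regression gain. Then $\bar K_0=I/2$ and
$$(K_0-\bar K_0)(x)R_0=\Xi_0(x)\sum_O\chi_x(O)\Pi_0^O.$$
Projecting onto the span of the rows in $\mathsf B(x,L)$ gives
$$\kappa_0(x)\ge|\Xi_0(x)\Pi_0^{\mathsf B(x,L)}|\,/\,\|R_0[\mathsf B(x,ML)]\|.$$
Given $R_0$, the squared numerator has mean $|\mathsf B(x,L)|/(2k)$. The squared denominator has bounded mean. Since $\iota_0\sim\mathcal N(0,2I)$ is independent of all simulated variables, Jensen's inequality yields
$$\mathbb E|m_1(x)-\mu_1(x)|^2\ge2\,\mathbb E\kappa_0(x)^2\ge cL^\nu/N.$$

### 6.3. Blow-up of moments under a sharp cutoff

Condition (1.1) was used only in Lemma 4.1, and that lemma can fail without it. Take three points $x_1,x_2,y$ on a line, with $d(x_1,x_2)=1$, $d(x_2,y)=L$ and $d(x_1,y)=L+1$. Let $\Lambda_o=\{y\}$ and $H=0$. Define
$$(AX)(x_1)=(AX)(x_2)=2\big(X(x_1)-X(x_2)\big),\qquad(AX)(y)=0.$$
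Then $A^2=0$, so the signal is stable. Let $Q=P_0$ be the covariance of one standard Gaussian placed at both $x_1$ and $x_2$.

Use the regression gain, with $\chi_x$ the point mass at $\mathsf B(x,L)\cap\Lambda_o$. The common row $z_n=Z_n(x_1)=Z_n(x_2)$ satisfies
$$z_{n+1}=2z_n\Pi_n+\mathsf W_n(x_1),$$
where $\Pi_n$ projects onto an independent uniform direction. If $\upsilon$ is uniform on the unit sphere of $\mathbb R^k$, Jensen's inequality gives
$$\|z_{n+1}\|_q\ge2\|\upsilon_1\|_q\|z_n\|_q.$$
Since $\|\upsilon_1\|_q\to1$ as $q\to\infty$, some moment of the ensemble spread grows exponentially, however large $N$ and $L$ are. With smooth blending, Lemma 4.3 gives Gaussian tails uniformly in time. This example does not decide whether bounds of a fixed order $r$ survive a sharp cutoff.
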